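\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\nn}{\underline{n}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{Local estimates for first passage times of L\'{e}vy processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a L\'{e}vy process attracted without centering to a stable law, Doney and Rivero found the local behaviour at large times of the first passage time below zero, and of the lifetime of an excursion above the infimum. We give a short proof of their two main theorems which uses no limit theorem for the entrance law of the excursions. An elementary bound on the increments of the infimum, together with the classical local limit theorem, shows that the local probabilities oscillate slowly in time, so that the tail asymptotics may be differentiated. The contribution of continuous passage is then read off from Fristedt's formula.
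\end{abstract}

\section{Introduction and main results}

Consider a real L\'{e}vy process $X$ with L\'{e}vy measure $\Pi$, and write $\PP_x$ for its law when started at $x$, with $\PP=\PP_0$. This paper concerns the chance that $T_0=\inf\{t>0:X_t<0\}$ falls in a short window $(t,t+\Delta]$ when $t$ is large. We ask the same question about the lifetime $\zeta$ of an excursion $\epsilon$ of $X$ above its past infimum, under the excursion measure $\nn$. Both questions were answered by Doney and Rivero \cite{dr,dre}, who carried over to continuous time the random walk theorems of \cite{vw} and \cite{rad}. Our aim is a much shorter proof of their two main results. These are Theorems 1 and 3 in the arXiv version of \cite{dr}, whose numbering we use.

We assume that $\Pi(\mathbb{R})=\infty$, as in \cite{dr}, or else that $X$ has a Gaussian component. We also assume that $X\in D(\alpha,\rho)$. This means that, for some positive function $c$,
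\[
X_t/c(t)\xrightarrow{\mathcal{D}}Y_1\quad\text{as }t\to\infty,
\]
where $Y$ is strictly stable with index $\alpha\in(0,2]$ and $\rho=\PP(Y_1>0)\in(0,1)$. (The restriction on $\rho$ is tacit in \cite{dr}, where $1/(\Gamma(\rho)\Gamma(1-\rho))$ is a positive constant.) Put $\rb=1-\rho$, $\eta=1/\alpha$ and $x_t=x/c(t)$, and let $f$ be the density of $Y_1$.

Let $H^*$ be the downward ladder height process, with drift $d^*$, mean $m^*=\EE H_1^*\le\infty$ and renewal function $U^*(x)=\int_0^\infty\PP(H^*_s\le x)ds$. Set $q=d^*/m^*$ and $p=1-q$. An excursion ends either continuously or by a jump, and accordingly we put
\begin{align*}
\nn^c(t,\Delta]&=\nn(\zeta\in(t,t+\Delta],\ \epsilon_{\zeta-}=0),\\
\nn^d(t,\Delta]&=\nn(\zeta\in(t,t+\Delta],\ \epsilon_{\zeta-}>0).
\end{align*}

The range of $\Delta$ needs some care. In \cite{dr} the results are stated uniformly for $\Delta\in(0,\Delta_0]$ with no further assumption. In that generality they are false, as we show in Section \ref{sec:ex}, and hypotheses were added in the erratum \cite{dre}. The estimates of \cite{dr} rest on its Proposition 13, which asserts that $\PP(X_t\in(x,x+\Delta])\le C\Delta/c(t)$ for large $t$, all $x$ and all small $\Delta$. Any hypothesis which makes that proposition true therefore implies
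\begin{equation}
X_t\text{ has a bounded density for some }t>0. \tag{H}
\end{equation}
We prove the full uniformity under (H) alone. The same argument covers every other $X$ when $\Delta$ stays away from zero. Thus \textbf{``uniformly in $\Delta$'' means uniformly on each interval $(0,\Delta_0]$ if (H) holds, and uniformly on each compact subset of $(0,\infty)$ otherwise.}

\begin{theorem}\label{thm1}
Uniformly in $\Delta$,
\begin{equation}\label{total}
\lim_{t\to\infty}\frac{t\,\nn(\zeta\in(t,t+\Delta])}{\Delta\,\nn(\zeta>t)}=\rb .
\end{equation}
The two types of passage contribute as follows.

(i) There is a function $h_0$ with $\nn^d(t,\Delta]=\int_t^{t+\Delta}h_0(s)ds$, and uniformly in $\Delta$,
\begin{equation}\label{jump}
\lim_{t\to\infty}\frac{t\,\nn^d(t,\Delta]}{\rb\,\Delta\,\nn(\zeta>t)}=p.
\end{equation}
Under (H), $h_0$ can be chosen so that
\begin{equation}\label{dens}
\lim_{t\to\infty}\frac{t\,h_0(t)}{\rb\,\nn(\zeta>t)}=p.
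\end{equation}

(ii) Uniformly in $\Delta$,
\begin{equation}\label{creep}
\lim_{t\to\infty}\frac{t\,c(t)\,\nn^c(t,\Delta]}{\Delta}=f(0)d^*
\end{equation}
and
\begin{equation}\label{creepq}
\lim_{t\to\infty}\frac{t\,\nn^c(t,\Delta]}{\rb\,\Delta\,\nn(\zeta>t)}=q.
\end{equation}

(iii) If $X$ has no negative jumps, then $\nn^d(t,\Delta]\equiv0$ and (\ref{creepq}) holds with $q=1$.
\end{theorem}

\begin{remark}
Part (ii) corrects two misprints in the statement in \cite{dr}: an extra factor $\rb$ in (\ref{creep}) and a missing factor $t$ in (\ref{creepq}). The form (\ref{creep}) is the one derived in the body of that paper.
\end{remark}

For $z>0$, let $\tilde h_z$ be the continuous density of the time at which $Y$, started from $z$, first goes below zero.

\begin{theorem}\label{thm2}
As $t\to\infty$, uniformly in $\Delta$ and in $x>0$,
\begin{equation}\label{normal}
\frac{t\,\PP_x(T_0\in(t,t+\Delta])}{\Delta}=\tilde h_{x_t}(1)+o(1).
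\end{equation}
As $t\to\infty$ and $x_t\to0$ with $x>0$, uniformly in $\Delta$,
\begin{equation}\label{small}
\frac{t\,\PP_x(T_0\in(t,t+\Delta])}{\Delta\,U^*(x)\,\nn(\zeta>t)}\to\rb .
\end{equation}
\end{theorem}

The only earlier proof we know is that of \cite{dr,dre}, which is also the one quoted in the recent paper \cite{wx}. It starts from two local limit theorems for the entrance law of $\nn$. It then treats separately the two types of passage, the cases $\alpha\rb<1$ and $\alpha\rb=1$, and three regimes for the starting point. Along the way it uses convergence to the stable meander, identities for the meander density, Vigon's identity and the law of the creeping time from \cite{gm}. We use none of these. (Nor do we recover the entrance law estimates, or the supplementary results of \cite{dr} on the type of passage under $\PP_x$.)

Instead, (\ref{total}), (\ref{normal}) and (\ref{small}) all come from the first of the following propositions, which replaces a short window by a macroscopic one. The second is a tail estimate.

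\begin{proposition}\label{propA}
Let $\QQ$ be either $\nn$ or one of the laws $\PP_x$, $x>0$; in the latter case write $\zeta$ for $T_0$. Given $\varepsilon>0$, for each sufficiently small $\delta>0$ the bound
\[
\left|\frac t\Delta\,\QQ(\zeta\in(t,t+\Delta])-\frac1\delta\,\QQ(\zeta\in(t,t+\delta t])\right|\le\varepsilon\,\QQ(\zeta>t/2)
\]
holds for all large $t$, uniformly in $\Delta$ and in $\QQ$.
\end{proposition}

\begin{proposition}\label{propB}
For each $s>0$, as $t\to\infty$ and $x_t\to0$ with $x>0$,
\[
\PP_x(T_0>ts)\sim s^{-\rb}\,U^*(x)\,\nn(\zeta>t).
\]
\end{proposition}

The idea behind Proposition \ref{propA} is that, for a given path of increments, the starting points which lead to passage during $(t,t+\Delta]$ form an \emph{interval}. The ordinary local limit theorem applies to this interval, and only a crude bound on its length is needed. How the path crosses zero plays no part.

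\begin{remark}
Several devices are borrowed. Suspending the killing for a short time, in order to use an unconditioned local limit theorem, is how Denisov and Wachtel \cite{dw,dw2} study the position of a killed random walk. Replacing monotonicity by slow oscillation is a classical Tauberian step, see \cite[Section 1.7]{bgt}. The proof of Proposition \ref{propB} adapts an argument from \cite{kmr} and \cite{cm}. The differentiated form of Fristedt's formula in Section \ref{sec:cont} is a relative of the identity of Alili and Chaumont \cite{ac}.
\end{remark}

\section{Preliminaries}

We first list the textbook facts that we use. The letter $C$ stands for constants which may vary from line to line, and $RV(\beta)$ for the functions regularly varying at infinity with index $\beta$.

Put $J_t=-\inf_{s\le t}X_s$. By time reversal, $X_t+J_t$ has the law of $\sup_{s\le t}X_s$ under $\PP$ \cite[Proposition VI.3]{bertoin}. For $t>0$ the law of $X_t$ has no atoms \cite[Theorem 27.4]{sato}. Hence $T_0$ has no atoms in $(0,\infty)$, and $\PP_x(T_0>t)=\PP(J_t\le x)$. Suppressing $\Delta$ from the notation, we thus have
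\begin{equation}\label{g}
g_t(x):=\PP_x(T_0\in(t,t+\Delta])=\PP(J_t\le x<J_{t+\Delta}),\qquad x\in\mathbb{R}.
\end{equation}
By the compensation formula and the absence of atoms, $X$ a.s.\ never jumps from $0$ or onto $0$. So for $x>0$ the events $\{X_{T_0-}=0\}$ and $\{X_{T_0}=0\}$ agree $\PP_x$-a.s. They are null if $d^*=0$ \cite[Theorem VI.19]{bertoin}. Under $\nn$, an excursion alive at time $s>0$ continues as $X$ started from $\epsilon_s$ and run until $T_0$.

Since $\PP(X_t<0)\to\rb\in(0,1)$, the process oscillates. The downward ladder process $(\tau^*,H^*)$, where $H^*_s=J_{\tau^*_s}$, is a bivariate subordinator. Its Laplace exponent is given by Fristedt's formula:
\begin{equation}\label{fristedt}
\begin{split}
\kappa(\beta,\lambda)&=a^*\beta+d^*\lambda+\int(1-e^{-\beta t-\lambda y})\Lambda(dt,dy)\\
&=k_0\exp\int_0^\infty\EE\big[e^{-t}-e^{-\beta t+\lambda X_t};X_t\le0\big]\frac{dt}t .
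\end{split}
\end{equation}
Here $a^*\ge0$ and $k_0>0$. On $\{t>0\}$, $\Lambda$ is the joint distribution under $\nn$ of the lifetime and of the amount by which the infimum falls when the excursion ends. If $\ee$ is an independent exponential time of rate $\beta$, then $J_\ee$ and $X_\ee+J_\ee$ are independent, and
\begin{equation}\label{wh}
\EE e^{-\lambda J_\ee}=\kappa(\beta,0)/\kappa(\beta,\lambda).
\end{equation}
Spitzer's condition and the elementary renewal theorem give, at infinity,
\begin{equation}\label{rv}
\kappa(1/t,0)\sim\Gamma(\rho)\,\nn(\zeta>t)\in RV(-\rb),\qquad U^*(x)/x\to1/m^*.
\end{equation}
For all this see \cite[Chapters III and VI]{bertoin}. We also use Neveu's theorem \cite[Proposition 1.7]{sub}: a possibly killed subordinator with drift $d>0$ has a potential density $u$ which is continuous and positive on $[0,\infty)$, and it hits the point $x$ with probability $d\,u(x)$.

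The norming function $c$ is in $RV(\eta)$, and $f$ is continuous and vanishes at infinity. The distribution function $F$ of $-\inf_{s\le1}Y_s$ is continuous, with $F(0)=0$ and $F(z)>0$ for $z>0$ \cite[Chapter VIII]{bertoin}. The processes $(X_{ts}/c(t))_{s\ge0}$ converge in law to $Y$ \cite[Corollary VII.3.6]{js}. So for each $s>0$,
\begin{equation}\label{flt}
\sup_{x>0}\big|\PP_x(T_0>ts)-F(x_ts^{-\eta})\big|\to0\quad\text{as }t\to\infty.
\end{equation}
If $\alpha\rb=1$, then $Y$ has no negative jumps, and Kendall's identity \cite[Corollary VII.3]{bertoin} gives
\begin{equation}\label{kendall}
F(z)=z\int_1^\infty s^{-1-\eta}f(-zs^{-\eta})\,ds,\qquad z>0.
\end{equation}

Finally we need the local limit theorems for the non-lattice random walk $(X_n)$. By Stone's theorem \cite{stone}, for each fixed $h>0$,
\begin{equation}\label{stone}
c(n)\PP(X_n\in[y,y+h))=hf(y/c(n))+o(1)\quad\text{uniformly in }y.
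\end{equation}
Under (H), write $p_t$ for the density of $X_t$ when $t$ is large. By Gnedenko's theorem \cite[Theorem 4.3.1]{il},
\begin{equation}\label{gned}
c(n)p_n(y)=f(y/c(n))+o(1)\quad\text{uniformly in }y.
\end{equation}
To use these together, let $\theta=0$ if (H) holds and $\theta=1$ otherwise, and put
\[
w_t(\ell)=1\wedge\frac{\ell+\theta}{c(t)}\quad(\ell>0),\qquad w_t(0)=0.
\]
Note that both $\Delta$ and $(\Delta+\theta)/\Delta$ are bounded on the ranges of $\Delta$ in our theorems.

\begin{lemma}\label{llt}
As $t\to\infty$ and $t'/t\to1$, uniformly over bounded intervals $I$,
\[
\PP(X_{t'}\in I)=\PP(c(t)Y_1\in I)+o(w_t(|I|)),
\]
where $|I|$ is the length of $I$. In particular $\PP(X_t\in I)\le Cw_t(|I|)$ for large $t$.
\end{lemma}

\begin{proof}
Let $R(I)$ be the difference of the two probabilities. It vanishes if $|I|=0$. It is $o(1)$ uniformly in $I$, because distribution functions converge uniformly when the limit is continuous. It remains to show that $c(t)R(I)=o(|I|+\theta)$.

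Take $n=\lfloor t'\rfloor$ and condition on $X_{t'}-X_n$. These increments are tight, $c(n)\sim c(t)\to\infty$, and $f$ is continuous and vanishes at infinity. So (\ref{stone}) and (\ref{gned}) remain true with $X_{t'}$ and $c(t)$ in place of $X_n$ and $c(n)$. Under (H) we integrate (\ref{gned}) over $I$. Otherwise we approximate $I$ from inside and outside by unions of intervals of length $h$, and (\ref{stone}) gives
\[
c(t)|R(I)|\le(|I|/h+1)\,o(1)+h\sup f.
\]
Since $h$ is arbitrary, this suffices.
\end{proof}

\section{Proof of Propositions \protect\ref{propA} and \protect\ref{propB}}

The first step is to bound the length $D_s=J_{s+\Delta}-J_s$ of the interval in (\ref{g}).

\begin{lemma}\label{incr}
There are constants $C$ and $t_0$ such that for all $s\ge t\ge t_0$ and all $\Delta>0$,
\[
\EE\,w_t(D_s)\le C(\Delta+\theta)/t .
\]
\end{lemma}

\begin{proof}
Let $J^{(s)}$ be the analogue of $J$ for the process $X_{s+\cdot}-X_s$. Then
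\begin{equation}\label{restart}
J_{s+u}-J_s=\big(J^{(s)}_u-(X_s+J_s)\big)^+,\qquad u\ge0.
\end{equation}
This has two consequences. First, the increments of $J$ after time $s$ are at most the corresponding increments of $J^{(s)}$. Second, $D_s$ is stochastically decreasing in $s$, because $X_s+J_s$ has the law of $\sup_{r\le s}X_r$. So we may take $s=t$.

By (\ref{flt}) we can fix $K\ge1$ so that $b=Kc(t)$ satisfies $b\ge1$ and $\PP(J_t>b)\le1/2$ for large $t$. Put $n=\lfloor t/\Delta\rfloor$ and
\[
\Sigma=\sum_{k=0}^n(D_{k\Delta}\wedge b),\qquad\nu=\min\{k:J_{k\Delta}>b\}.
\]
The terms with $k<\nu$ add up to at most $2b$: the last is at most $b$, and so is the sum of the others, by telescoping. There are further terms only if $\nu\le n$, which has probability at most $1/2$. By (\ref{restart}) at the stopping time $\nu\Delta$, their sum is then at most a copy of $\Sigma$ which is independent of the past. Thus $\EE\Sigma\le2b+\frac12\EE\Sigma$, and as $\Sigma$ is bounded, $\EE\Sigma\le4b$. Each of the $n+1\ge t/\Delta$ terms has mean at least $\EE(D_t\wedge b)$, so
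\begin{equation}\label{mean}
\EE(D_t\wedge b)\le4b\Delta/t .
\end{equation}

Next let $\sigma=\inf\{r>t:X_r<-J_t\}$. If $D_t>0$ then $\sigma\le t+\Delta$, and on the latter event $J_{t+\Delta+1}-J_t\ge J_1^{(\sigma)}$. The strong Markov property and (\ref{mean}), with $\Delta+1$ in place of $\Delta$, give
\[
\PP(D_t>0)\,\EE(J_1\wedge1)\le4b(\Delta+1)/t .
\]
Here $\EE(J_1\wedge1)>0$, as $X$ is not a subordinator. The lemma follows, since
\[
c(t)w_t(D_t)\le D_t\wedge b+\theta\mathbf{1}_{\{D_t>0\}}
\]
and $b=Kc(t)$.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{osc}
The following hold uniformly over all $x\in\mathbb{R}$ and all $\Delta>0$.

(a) $g_t(x)\le C(\Delta+\theta)/t$ for large $t$.

(b) $g_{t'}(x)-g_t(x)=o((\Delta+\theta)/t)$ as $t\to\infty$ and $t'/t\to1$.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X$. By (\ref{g}),
\begin{equation}\label{key}
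\EE_y\,g_s(X_v)=\PP\big(X'_v\in[J_s-y,\,J_{s+\Delta}-y)\big).
\end{equation}
The interval is independent of $X'$ and has length $D_s$. So the Markov property and Lemmas \ref{llt} and \ref{incr} give
\[
g_{2t}(x)=\EE_x[g_t(X_t);T_0>t]\le\EE_x\,g_t(X_t)\le C\,\EE\,w_t(D_t)\le C(\Delta+\theta)/t,
\]
which is (a).

For (b), fix $\gamma\in(0,1/3)$ and put $u=\gamma t$. Define $s$ and $u'$ by $t=2s+u$ and $t'=2s+u'$, so that $s\ge t/3\ge u$ and $u'/u\to1$. For $v\in\{u,u'\}$, the Markov property at time $s+v$ gives
\[
g_{2s+v}(x)=\EE_x[g_s(X_{s+v});T_0>s]-\EE_x[g_s(X_{s+v});s<T_0\le s+v].
\]
To the last term we apply (a) twice, with the windows $\Delta$ and $v$. For large $t$ it is at most
\[
\frac{C(\Delta+\theta)}s\cdot\frac{C(v+\theta)}s\le C'\gamma\,\frac{\Delta+\theta}t,
\]
where $C'$ does not depend on $\gamma$. The first term is the integral of (\ref{key}) against $\PP_x(X_s\in dy,T_0>s)$. By Lemma \ref{llt}, its values for $v=u$ and $v=u'$ differ by at most $o(1)\,\EE\,w_u(D_s)$. By Lemma \ref{incr} this is $o((\Delta+\theta)/t)$, since $\gamma$ is fixed. Letting $\gamma\downarrow0$ proves (b).
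\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
Put $M=\QQ(\zeta>t/2)$. For $r\ge t$, the Markov property at time $t/2$ expresses $G(r):=\QQ(\zeta\in(r,r+\Delta])$ as the integral of $g_{r-t/2}$ against a measure of mass $M$ which does not depend on $r$. By Lemma \ref{osc}, if $\delta$ is small enough and $t$ is large, then uniformly in $\Delta$ and $\QQ$,
\[
G(r)\le\frac{CM}t\quad\text{and}\quad|G(r)-G(t)|\le\frac{\varepsilon\Delta M}{2t}\qquad\text{for }t\le r\le t+\delta t.
\]
Cut $(t,t+\delta t]$ into $\lfloor\delta t/\Delta\rfloor$ windows of length $\Delta$ and one shorter window. Summing over them,
\[
\Big|\QQ(\zeta\in(t,t+\delta t])-\frac{\delta t}\Delta\,G(t)\Big|\le\Big(\frac{\varepsilon\delta}2+\frac{2C}t\Big)M .
\]
Now divide by $\delta$ and take $t$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Let $\ee$ be an independent exponential time of rate $\beta$, and put
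\[
U_\beta(x)=\int_0^\infty\PP(\tau^*_r\le\ee,\ H^*_r\le x)\,dr.
\]
Its Laplace--Stieltjes transform is $1/\kappa(\beta,\cdot)$, so (\ref{wh}) says that $\PP(J_\ee\le x)=\kappa(\beta,0)U_\beta(x)$. When $\tau^*$ first exceeds $\ee$, the value of $H^*$ is at least $J_\ee$. The strong Markov property of the ladder process at that moment gives
\[
0\le U^*(x)-U_\beta(x)\le\PP(J_\ee\le x)\,U^*(x).
\]
Now let $t\to\infty$ and $x_t\to0$ along any sequence, and take $\beta=\lambda/t$ with $\lambda>0$ fixed. By (\ref{flt}),
\[
\PP(J_\ee\le x)=\lambda\int_0^\infty e^{-\lambda s}\,\PP_x(T_0>ts)\,ds\to0 .
\]
Hence $U_\beta(x)\sim U^*(x)$, and by (\ref{rv}),
\[
\int_0^\infty e^{-\lambda s}\frac{\PP_x(T_0>ts)}{U^*(x)\nn(\zeta>t)}\,ds\sim\frac{\kappa(\lambda/t,0)}{\lambda\,\nn(\zeta>t)}\to\frac{\Gamma(\rho)}{\lambda^{\rho}}=\int_0^\infty e^{-\lambda s}s^{-\rb}ds .
\]
By the continuity theorem for Laplace transforms, the integral of the ratio on the left over any bounded interval tends to that of $s^{-\rb}$. The ratio is monotone in $s$, so it converges to $s^{-\rb}$ for every $s>0$.
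\end{proof}

\section{Proof of Theorem \protect\ref{thm1}}

Take $\QQ=\nn$ in Proposition \ref{propA} and divide by $\nn(\zeta>t)$, which is in $RV(-\rb)$. Uniformly in $\Delta$, we obtain
\begin{equation}\label{tauber}
\left|\frac{t\,\nn(\zeta\in(t,t+\Delta])}{\Delta\,\nn(\zeta>t)}-\frac{1-(1+\delta)^{-\rb}}\delta\right|\le2^{\rb}\varepsilon+o(1).
\end{equation}
Letting $\delta\downarrow0$ and then $\varepsilon\downarrow0$ proves (\ref{total}). It remains to share this mass between the two types of passage.

\subsection{The continuous case}\label{sec:cont}

If $d^*=0$, then $\nn^c\equiv0$ and $q=0$, and (ii) is trivial. So let $d^*>0$, and put
\[
\mu(dt)=a^*\delta_0(dt)+t\,\Lambda(dt,\{0\})=a^*\delta_0(dt)+t\,\nn(\zeta\in dt,\ \epsilon_{\zeta-}=0).
\]
This measure has no atoms in $(0,\infty)$, and (\ref{creep}) is equivalent to
\begin{equation}\label{goal}
c(t)\,\mu((t,t+\Delta])/\Delta\to d^*f(0)\quad\text{uniformly in }\Delta.
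\end{equation}
Differentiating (\ref{fristedt}) in $\beta>0$ gives
\[
a^*+\int te^{-\beta t-\lambda y}\Lambda(dt,dy)=\frac{\kappa(\beta,\lambda)}\lambda\int_0^\infty e^{-\beta t}\,\lambda\EE[e^{\lambda X_t};X_t\le0]\,dt .
\]
As $\lambda\to\infty$, the left side tends to $\int e^{-\beta t}\mu(dt)$, and $\kappa(\beta,\lambda)/\lambda\to d^*$. By the continuity theorem, for each $\beta>0$ we have the weak convergence of finite measures
\begin{equation}\label{weak}
d^*e^{-\beta t}\,\lambda\EE[e^{\lambda X_t};X_t\le0]\,dt\ \longrightarrow\ e^{-\beta t}\mu(dt)\quad\text{as }\lambda\to\infty.
\end{equation}

Suppose that (H) holds. For large $t$ the densities $p_t$ are uniformly bounded, and they are continuous, being convolutions of bounded densities. So (\ref{weak}) shows that
\begin{equation}\label{exact}
\mu(dt)=d^*p_t(0)\,dt\quad\text{for large }t.
\end{equation}
(Compare \cite{gm} and \cite[Proposition 1]{cm}.) Lemma \ref{llt} gives $c(t)p_t(0)\to f(0)$, and (\ref{goal}) follows.

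Without (H), we obtain a density by adding to $t$ an independent exponential time $\ee$ of rate $\beta$. The function $\kappa(\beta,\cdot)$ is the Laplace exponent of a killed subordinator with drift $d^*$, and by (\ref{wh}) the law of $J_\ee$ is a multiple of its potential measure. By Neveu's theorem, $J_\ee$ has a density $v$ which is continuous and positive on $[0,\infty)$, and $v(x)/v(0)$ is the probability that this subordinator hits $x$. The strong Markov property gives $v(x)v(y)\le v(0)v(x+y)$. Hence $v(x)\le Cv(z)$ whenever $0\le x\le z\le x+2$, and so
\begin{equation}\label{dri}
\sum_{k\ge0}\ \sup_{[k,k+1]}v\le C\sum_{k\ge0}\int_{k+1}^{k+2}v(z)\,dz<\infty .
\end{equation}

Put $v=0$ on $(-\infty,0)$, and let $S$ be a copy of $X_\ee+J_\ee$ independent of $X$. Since $J_\ee$ and $X_\ee+J_\ee$ are independent, $-X_{t+\ee}$ has the density $z\mapsto\EE\,v(z+X_t+S)$, which is bounded and right-continuous. Integrating (\ref{weak}) over $(t,\infty)$ therefore gives
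\[
\int_t^\infty\beta e^{-\beta(s-t)}\mu(ds)=d^*\lim_{\lambda\to\infty}\lambda\EE[e^{\lambda X_{t+\ee}};X_{t+\ee}\le0]=d^*\,\EE\,v(X_t+S).
\]
By Lemma \ref{llt}, the measures $c(t)\PP(X_t\in\cdot)$ converge vaguely to $f(0)$ times Lebesgue measure, and for large $t$ they give mass at most $C$ to every unit interval. With (\ref{dri}), this shows that $c(t)\EE\,v(X_t+y)$ is bounded uniformly in $y$ and tends to $f(0)$ for each $y$. By dominated convergence,
\[
c(t)\int_t^\infty e^{-\beta(s-t)}\mu(ds)\to\frac{d^*f(0)}\beta\quad\text{for every }\beta>0.
\]
The continuity theorem now gives $c(t)\mu((t,t+\Delta])\to d^*f(0)\Delta$ for each $\Delta$. By monotonicity in $\Delta$ the convergence is locally uniform. This proves (\ref{goal}), and hence (\ref{creep}), in all cases.

The limit (\ref{creepq}) follows from (\ref{creep}) and the next lemma.

\begin{lemma}
As $t\to\infty$, $\ \dfrac{f(0)}{\rb\,c(t)\,\nn(\zeta>t)}\to\dfrac1{m^*}$.
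\end{lemma}

\begin{proof}
Fix $z>0$, put $x=zc(t)$, and write
\[
\frac1{c(t)\nn(\zeta>t)}=\frac{\PP_x(T_0>t)}{U^*(x)\nn(\zeta>t)}\cdot\frac{U^*(x)}{c(t)\PP_x(T_0>t)} .
\]
By (\ref{rv}) and (\ref{flt}), the second factor tends to $z/(m^*F(z))$. By Proposition \ref{propB}, the upper and lower limits of the first factor tend to $1$ as $z\downarrow0$. This settles the case $m^*=\infty$. If $m^*<\infty$, it shows that $c(t)\nn(\zeta>t)$ stays away from $0$ and $\infty$, so its index $\eta-\rb$ of regular variation is zero. Then (\ref{kendall}) applies, and gives $F(z)/z\to f(0)/\eta=f(0)/\rb$ as $z\downarrow0$.
\end{proof}

\subsection{The discontinuous case}

Subtracting (\ref{creepq}) from (\ref{total}), after dividing the latter by $\rb$, gives (\ref{jump}). A fixed Lebesgue null set a.s.\ contains no jump time of $X$. So by the Markov property, $\nn(\zeta\in dt,\ \epsilon_{\zeta-}>0)$ is absolutely continuous. By Lebesgue's differentiation theorem,
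\[
h_0(t)=\limsup_{k\to\infty}\,k\,\nn^d(t,1/k]
\]
is a version of its density. Under (H), (\ref{jump}) is uniform for $\Delta\in(0,1]$, and this gives (\ref{dens}).

Finally, if $X$ has no negative jumps, then no excursion ends by a jump and $H^*$ is a pure drift. So $\nn^d\equiv0$ and $q=1$, which is (iii). This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorem \protect\ref{thm2} and counterexamples}

\subsection{Small deviations}

Take $\QQ=\PP_x$ in Proposition \ref{propA} and divide by $U^*(x)\nn(\zeta>t)$. By Proposition \ref{propB} with $s=1/2$, $1$ and $1+\delta$, the bound (\ref{tauber}) holds with the ratio in (\ref{small}) as its first term. This proves (\ref{small}).

\subsection{Normal deviations}

Put $\phi_\delta(z)=\delta^{-1}\{F(z)-F(z(1+\delta)^{-\eta})\}$. By Proposition \ref{propA} and (\ref{flt}), for each sufficiently small $\delta$ and all large $t$,
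\begin{equation}\label{phi}
\sup_{x>0}\Big|\frac t\Delta\,\PP_x(T_0\in(t,t+\Delta])-\phi_\delta(x_t)\Big|\le2\varepsilon,
\end{equation}
uniformly in $\Delta$. So (\ref{normal}) will follow if $\phi_\delta(z)\to\tilde h_z(1)$ uniformly in $z>0$ as $\delta\downarrow0$.

To see this, apply (\ref{phi}) to $Y$ itself, with $c(t)=t^\eta$ and $\Delta=1$. By scaling, the first term is then exactly $\phi_{1/t}(x_t)$. Hence the continuous functions $\phi_\delta$ are uniformly Cauchy as $\delta\downarrow0$, and converge uniformly to a continuous limit $\phi$. The passage time of $Y$ from $z$ has the continuous distribution function $s\mapsto1-F(zs^{-\eta})$, whose right derivative is $\phi(zs^{-\eta})/s$. This derivative is continuous, so it is the density $\tilde h_z(s)$. Thus $\phi(z)=\tilde h_z(1)$, and Theorem \ref{thm2} is proved.

\subsection{Why (H) cannot simply be omitted}\label{sec:ex}

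The following examples are not needed for the proofs. They show that the statements in \cite{dr} do require an extra hypothesis.

Put $r_1=2$, $r_{n+1}=\exp(r_n^2)$ and $y_n=r_n^{-3}$, and let $N^{(n)}$ be a Poisson process of rate $r_n$. Let $N$ be a compound Poisson process with bounded positive jumps and $\EE N_1=1$, whose jump law has an atom at $1$. (This law may also have an absolutely continuous part, so Cram\'{e}r's condition is no remedy.) Take all these processes independent, and for either choice of sign put
\[
X_t=X_0+N_t-bt\pm\sum_{n\ge1}y_nN^{(n)}_t,\qquad b=1\pm\sum_{n\ge1}r_n^{-2}\in(\tfrac12,\tfrac32).
\]
The increments have mean zero and finite variance, so $X\in D(2,1/2)$, and $\Pi(\mathbb{R})=\infty$. Having bounded variation and negative drift, $X$ spends positive time at its infimum. Unit jumps made during that time start excursions, so $\nn$ dominates a positive multiple of the law of $X$ run until $T_0$ under $\PP_1$. It is therefore enough to work under $\PP_1$.

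Fix an integer $k\ge1$ and put $t_k=k/b$; constants may now depend on $k$. Let $A_n$ be the event that, during $[0,t_k+1]$,
\begin{itemize}
\item $N$ makes exactly $k-1$ jumps, all of size $1$ and all before time $1/4$;
\item $N^{(1)},\dots,N^{(n-1)}$ do not jump;
\item $\sum_{j>n}y_jN^{(j)}$ does not exceed $y_n/4$.
\end{itemize}
By Markov's inequality the last condition has probability tending to $1$. Also $r_1+\dots+r_{n-1}=o(\log r_n)$. So $A_n$ has probability $r_n^{-o(1)}$, and it is independent of $N^{(n)}$.

With the plus sign there are no negative jumps. On $A_n\cap\{N^{(n)}_{t_k+1}\le2(t_k+1)r_n\}$, which has probability $r_n^{-o(1)}$, we have $t_k\le T_0\le t_k+Cr_n^{-2}$ for large $n$. Hence, for every $k$,
\[
\limsup_{\Delta\downarrow0}\Delta^{-1}\PP_1(T_0\in(t_k,t_k+\Delta])=\infty .
\]
So none of (\ref{total}), (\ref{creep}), (\ref{creepq}), (\ref{normal}) and (\ref{small}) is uniform on $(0,\Delta_0]$.

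With the minus sign, put $j=\lfloor r_nt_k\rfloor$, and consider the interval of times $t$ for which $y_n/2<k-bt-jy_n<3y_n/4$. There $t=t_k+O(r_n^{-2})$ and $r_nt=j+O(1)$, so $\PP(N^{(n)}_t=j)\ge r_n^{-1/2}/C$ by Stirling's formula. On $A_n\cap\{N^{(n)}_t=j\}$ we have $0<X_t<y_n$. For large $n$ we also have $T_0>t$ on this event, because the path is positive up to time $1/4$ and decreases from then until time $t$. By the compensation formula, $\PP_1(T_0\in dt,\ X_{T_0-}>0)$ has the density
\[
\EE_1\big[\Pi((-\infty,-X_t));T_0>t\big],
\]
and on our interval this is at least $r_n\cdot r_n^{-1/2-o(1)}\to\infty$. So no version of $h_0$ is bounded near any $t_k$, and (\ref{dens}) fails.

\end{document}
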